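\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\CI}{\mathcal{C}^{\infty}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Logarithmic polyhomogeneity, diffraction and scattering]{Logarithmic Polyhomogeneity, Diffraction and Scattering on Conic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complete singularity of the half wave kernel after one passage through a cone point. The conic metric and the dimension are arbitrary, and the directions where the geometric front meets the diffractive front are included. The full diffraction coefficient is the scattering matrix of the tangent cone composed with a Fourier integral operator whose phase and amplitude are smooth in $\rho$ and $\rho\log\rho$, where $\rho$ is the ratio of the tangential to the total frequency. In strictly diffractive directions this gives an expansion in the terms $\lambda^{-k}(\log\lambda)^j$, $j\le k$. The bound $j\le k$ is sharp. In particular the one-step polyhomogeneity proved by Yang for product cones fails for general conic metrics.
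\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the half wave propagator
$$U(t)=e^{-it\sqrt\Delta}$$
near a cone point, and its relation to scattering for the Helmholtz equation $(\Delta-\lambda^2)u=0$. A wave that passes a cone point has two fronts. The geometric front is carried by the rays that miss the point, and the diffractive front spreads out from it in every direction. We want a single formula for both, valid to all orders.

Let $X$ be a compact conic manifold of dimension $n\ge2$, let $\Delta\geq 0$ be the Friedrichs Laplacian, and let $N$ be a component of $\partial X$. By \cite[\S1]{MW}, the metric on a collar $[0,r_0)\times N$ can be written as
$$dr^2+r^2h(r),$$
where $h(r)$ is a smooth family of metrics on $N$. The results are local near $N$, so they also cover the infinite product cones, for which $h(r)=h_0:=h(0)$. We write all kernels relative to the half-density $|dr\,dh_0|^{1/2}$. Then $\Delta$ becomes
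\begin{equation}\label{P}
P=D_r^2+r^{-2}A(r),\qquad A(r)\sim\sum_{j\ge0}r^jA_j,\qquad A_0=\nu^2-\tfrac14 .
\end{equation}
Here $D_r=-i\partial_r$, the $A(r)$ are second order operators on $N$, and $\nu=(\Delta_{h_0}+(n-2)^2/4)^{1/2}$. The scattering matrix of the tangent cone is
$$S_0=-ie^{-i\pi\nu}.$$
It is a Fourier integral operator associated with the homogeneous geodesic flow $\Phi_\pi$ of $h_0$ at time $\pi$. Its kernel is therefore smooth outside the set $\Gamma\subset N\times N$ of pairs joined by a geodesic of length $\pi$, minimizing or not. The diffractive Lagrangian $\mathscr D$ consists of the covectors $\lambda\,d(r+r'-t)$, $\lambda>0$, over $\{t=r+r'\}$.

Yang \cite{Y} proved that, \emph{on product cones} and \emph{away from $\Gamma$}, the symbol of $U(t)$ on $\mathscr D$ expands in integer powers of $\lambda$, with leading coefficient $S_0$. We remove both restrictions.

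In a chart on $N$ with cotangent coordinates $(\theta,\eta)$, put $\rho=\ang\eta/\lambda$. Let $\cA^m$ be the class of functions
$$a=\tilde a(r,r',\theta,\eta;\rho,\rho\log\rho),$$
where $\tilde a(r,r',\theta,\eta;\kappa)$ is a classical symbol of order $m$ in $\eta$, smooth in the other variables and compactly supported in $\kappa\in\RR^2$.

\begin{theorem}\label{thm1}
Let $I\subset(0,r_0)$ be a compact interval and let $\rho_0>0$ be sufficiently small. For $r,r'\in I$ and all $\theta,\theta'\in N$, microlocally near $\mathscr D$,
\begin{equation}\label{main}
U(t)\equiv\frac1{2\pi}\int_1^\infty e^{i\lambda(r+r'-t)}K(r,r',\lambda)\,d\lambda,\qquad K=S_0\circ F .
\end{equation}
The operator $F(r,r',\lambda)$ on $N$ tends to the identity as $\lambda\to\infty$, on smooth functions. Its kernel is a smooth function of $(r,r',\theta,\theta',\lambda^{-1},\lambda^{-1}\log\lambda)$ plus a finite sum, over charts, of terms
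\begin{equation}\label{osc}
(2\pi)^{1-n}\int e^{i(\theta-\theta')\cdot\eta+i\psi}\,a\;d\eta\;\phi(\theta'),\qquad \phi\in\CI_c .
\end{equation}
The amplitude $a\in\cA^0$ has compact support in $\theta$ and is supported in $\rho\le\rho_0$. The phase $\psi\in\cA^1$ is real, and $\tilde\psi=0$ at $\kappa=0$. For $|\eta|\ge1$ and $\rho\le\rho_0$ it is homogeneous of degree one in $(\eta,\lambda)$, and is given by the geodesics that narrowly miss the cone point through formula \eqref{phase}.
\end{theorem}

Nothing is assumed about conjugate points on $N$. The proof also extends the relation between diffraction and scattering to all orders. Modulo $O(\lambda^{-\infty})$, the operator $K$ is the stationary scattering matrix of a neighborhood of the cone point, transported to the radii $r$ and $r'$; see \eqref{cK}.

Our second result is the full symbol of the diffractive wave.

\begin{theorem}\label{thm2}
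As an operator on smooth functions (Definition \ref{weak}),
\begin{equation}\label{expansion}
K(r,r',\lambda)\sim\sum_{k\ge0}\sum_{j=0}^k\lambda^{-k}(\log\lambda)^jK_{kj}(r,r').
\end{equation}
On any compact subset of $(N\times N)\setminus\Gamma$, if $\rho_0$ is small enough, the kernel of $K$ is a symbol of order zero and \eqref{expansion} holds in the sense of symbols. We have $K_{00}=S_0$, and more generally
\begin{equation}\label{toplog}
K_{kk}=\frac1{k!}\Big(-\frac i2\Big)^k\sum_{l=0}^k\binom kl A_1^{\,l}\,S_0\,A_1^{\,k-l}.
\end{equation}
\end{theorem}

An exact criterion for the absence of logarithms is given in \eqref{criterion}. Product cones satisfy it, which recovers the expansion of \cite{Y}. In general the logarithms are present. Let $q=\partial_r|\eta|^2_{h(r)}\big|_{r=0}$, the principal symbol of $A_1$.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item The phase in \eqref{osc} satisfies, for $|\eta|\ge1$ and $\rho\le\rho_0$,
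$$\psi=\frac{q+q\circ\Phi_\pi}{2\lambda}\,\log\frac{|\eta|}\lambda+O\Big(\frac{|\eta|^2}\lambda\Big).$$
\item Suppose that $(N,h_0)$ has injectivity radius greater than $\pi$ and that $q+q\circ\Phi_\pi\not\equiv0$, as is the case when $h'(0)$ is definite. Then $K_{11}$ does not vanish identically off $\Gamma$.
\item Consider the surface $dr^2+\varphi(r)^2d\theta^2$, $\theta\in\RR/\alpha\mathbf Z$, with $\varphi(0)=0$, $\varphi'(0)=1$ and $2\pi/\alpha\notin\mathbf Z$. The expansion \eqref{expansion} is free of logarithms off $\Gamma$ if and only if the Taylor series of $\varphi$ at $0$ is odd. If $\varphi''(0)\ne0$, no $K_{kk}$ vanishes identically off $\Gamma$.
\end{enumerate}
\end{theorem}

The wave kernel of a product cone was computed by Cheeger and Taylor \cite{CT}. For general conic metrics, Melrose and Wunsch \cite{MW} proved that the diffractive wave is conormal away from the geometric front. Ford and Wunsch \cite{FW} found its principal symbol there, with a remainder of order $-\frac12+0$. Theorems \ref{thm2} and \ref{thm3} show that the sharp size of that remainder is $\lambda^{-1}\log\lambda$. At the intersection of the two fronts, Ford, Hassell and Hillairet \cite{FHH} showed that the kernel of a flat two-dimensional cone is a Melrose--Uhlmann distribution. The work closest to Theorem \ref{thm1} in generality is that of Chen \cite{C}, who constructs the high energy resolvent of a non-product cone in terms of Legendrian distributions and derives Strichartz estimates. We do not use that construction. To our knowledge, the logarithms in the phase and in the symbol have not been identified before.

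The argument of \cite{Y} rests on an exact dilation symmetry, and it is remarked there that it does not carry over directly to other metrics. We instead study the Helmholtz equation in two regimes. For smooth angular data we use matched asymptotic expansions. As in \cite{MW}, the model problem is the outgoing problem on the tangent cone. The term $A_1/r$ in \eqref{P} acts like a Coulomb potential, and this is the first source of logarithms. For large tangential frequency the rays miss the cone point, and we use a WKB construction with an operator version of the Poincar\'e--Dulac normal form of a resonant saddle. Interpolation then joins the two regimes.

Section 2 sets up the scattering matrix. Sections 3 and 4 treat the two regimes. Section 5 combines them and proves Theorems \ref{thm2} and \ref{thm3}. Section 6 passes to the wave kernel and completes the proof of Theorem \ref{thm1}. We use the standard semiclassical calculus of pseudodifferential and Fourier integral operators with smooth parameters \cite{GS,Z}.

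\section{Conic Geometry and the Scattering Matrix}

Put $\varpi=r^{n-1}(\det h(r)/\det h_0)^{1/2}$, and represent a function $\mathsf u$ by $u=\varpi^{1/2}\mathsf u$. This gives \eqref{P}, with
$$A(r)=\varpi^{1/2}\Delta_{h(r)}\varpi^{-1/2}+r^2\varpi^{-1/2}(\partial_r^2\varpi^{1/2}).$$
These operators are real, symmetric on $L^2(N,dh_0)$, and smooth up to $r=0$.

Unmarked norms are $L^2$ norms. We say that $u$ has \emph{finite energy} if $\|u\|_1^2:=\int(|\nabla\mathsf u|^2+|\mathsf u|^2)\,d\mathrm{vol}<\infty$. Since $n\ge2$, functions vanishing near $r=0$ are dense for this norm. Thus finite energy is the Friedrichs condition, and Green's formula has no term at $r=0$. Integration by parts in $r$ gives Hardy's inequality $\|r^{-1/2}u\|\le C\|u\|_1$.

We need one result on propagation through the cone point. It is the time-reversed form of the Diffractive Theorem in the introduction of \cite{MW}.

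\begin{theorem}[Melrose--Wunsch]\label{MWthm}
Let $w$ solve the wave equation as a distribution in $t$ with values in $\operatorname{Dom}(\Delta^{s/2})$, for some $s\in\RR$. If $\operatorname{WF}(w)$ meets no radial null bicharacteristic arriving at $N$ at time $\bar t$, then it meets none leaving $N$ at time $\bar t$.
\end{theorem}

By finite propagation speed, the equation is only needed near $\{\bar t\}\times N$.

\begin{lemma}[Rellich Estimate]\label{rellich}
Let $R$ be small and $\lambda\ge1$. If $u$ has finite energy on $\{r\le R\}$, is $H^2$ near $r=R$, and $(P-\lambda^2)u=e$, then
\begin{equation}\label{rel1}
\|u\|_1^2\le C\big(\|r^{1/2}e\|^2+\|\partial_ru(R)\|^2+\lambda^2\|u(R)\|^2\big).
\end{equation}
On the whole tangent cone, for $\lambda=1$ and $u$ of finite energy and rapidly decreasing at infinity,
\begin{equation}\label{rel2}
\|u\|_1\le C\|(r^{1/2}+r)e\|.
\end{equation}
\end{lemma}

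\begin{proof}
The field $r\partial_r$ is the gradient of $r^2/2$, whose Hessian is the metric up to a relative error $O(r)$. So Rellich's identity reads
\begin{multline*}
\operatorname{Re}\int(\Delta-\lambda^2)\mathsf u\cdot(2r\partial_r+n-1)\bar{\mathsf u}
=\int(1+O(r))\big(|\nabla\mathsf u|^2+\lambda^2|\mathsf u|^2\big)\\
+\int_{r=R}\Big(R|\nabla_{\rm tan}\mathsf u|^2-R|\partial_r\mathsf u|^2-R\lambda^2|\mathsf u|^2-(n-1)\operatorname{Re}\bar{\mathsf u}\,\partial_r\mathsf u\Big).
\end{multline*}
The corresponding term at $r=\delta$ tends to zero along a sequence $\delta\to0$, because the energy is finite. Drop the tangential term and use Hardy's inequality on the left to get \eqref{rel1}. On the tangent cone the $O(r)$ term is absent, and $R\to\infty$ gives \eqref{rel2}.
\end{proof}

Fix such an $R$, and $R_1<r_0$, with $I\subset(R,R_1)$. Put $J=[R,R_1]$. From now on $\lambda$ is large and $s=\lambda r$.

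We next separate incoming from outgoing waves. We seek tangential operators $\Lambda_\pm=\lambda\,\ell_\pm(r,1/s)$, for $s$ large, such that
\begin{equation}\label{factor}
P-\lambda^2=(D_r+\Lambda_\pm)(D_r-\Lambda_\pm)+\lambda^2O(s^{-\infty})\quad\text{microlocally on }|\eta|_{h(r)}\le s/4 .
\end{equation}
This is the Riccati equation
\begin{equation}\label{riccati}
\ell^2-\frac is(r\partial_r+s\partial_s)\ell+s^{-2}A(r)=1 .
\end{equation}
Solve it in the semiclassical calculus on $N$ with parameter $1/s$, smoothly in $r\in[0,R_1]$. The principal symbol is $\pm(1-|\eta|^2_{h(r)})^{1/2}$ for $|\eta|_{h(r)}\le1/3$, and each further term is found by dividing by twice this symbol. Extend so that $\ell_\pm\mp1$ is compactly microlocalized, with real principal symbol and norm at most $1/2$. We take $\ell_-=-\overline{\ell_+}$.

The Taylor series of the full symbol at $(\eta,1/s)=0$ gives a formal solution $\sum s^{-k}\ell^\pm_k(r)$ of \eqref{riccati}, where $\ell_k^\pm$ is a differential operator of order at most $k$. Here $\ell_0^\pm=\pm1$, which forces $\ell_1^\pm=0$. Hence
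\begin{equation}\label{second}
\text{the full symbol of $\ell_\pm\mp1$ vanishes to second order at }(\eta,1/s)=0 .
\end{equation}

Define $W_\pm(r,\lambda)$ and $T(r,\lambda)$ by
$$(D_r-\Lambda_\pm)\,e^{\pm i\lambda r}W_\pm=0,\qquad W_\pm(R)=\operatorname{Id},\qquad T=2\lambda(\Lambda_+-\Lambda_-)^{-1}.$$
These operators and their inverses are uniformly bounded on $L^2(N)$ for $r\in J$.

\begin{proposition}[The Scattering Matrix]\label{smat}
For each $f\in L^2(N)$ there is a unique $g=:\cS(\lambda)f\in L^2(N)$ for which some finite energy solution of $(P-\lambda^2)u=0$ on $\{r\le R\}$ satisfies
\begin{equation}\label{cauchy}
u(R)=e^{-i\lambda R}f+e^{i\lambda R}g,\qquad D_ru(R)=e^{-i\lambda R}\Lambda_-f+e^{i\lambda R}\Lambda_+g .
\end{equation}
The operator $\cS(\lambda)$ is polynomially bounded in $\lambda$ on each $H^k(N)$, $k\ge0$. If a finite energy function $u$ satisfies \eqref{cauchy} for some pair $(f,g)$, up to an error $b$ in the second equation, then
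\begin{equation}\label{stab}
\|\cS f-g\|\le C\big(\|b\|+\lambda\|r^{1/2}(P-\lambda^2)u\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the problem $(P-\lambda^2)u=e$, $(D_r-\Lambda_+)u(R)=b$. Its sesquilinear form is coercive plus compact, so the problem is Fredholm of index zero. Take $b$ smooth, so that $u$ is $H^2$ near $r=R$. Green's formula gives
$$\operatorname{Re}\ang{\Lambda_+u(R)+b,u(R)}=-\operatorname{Im}\ang{e,u}.$$
Since $\|\Lambda_+-\lambda\|\le\lambda/2$, it follows that
$$\|\partial_ru(R)\|^2+\lambda^2\|u(R)\|^2\le C\big(\|b\|^2+\lambda\|r^{1/2}e\|\,\|u\|_1\big).$$
With \eqref{rel1} this yields $\|u\|_1\le C(\|b\|+\lambda\|r^{1/2}e\|)$. So the problem is uniquely solvable, and the estimate extends to $b\in L^2$.

Now \eqref{cauchy} is the case $e=0$, $b=e^{-i\lambda R}(\Lambda_--\Lambda_+)f$, with $g$ determined by the first equation. Applying the estimate to the difference of the exact and approximate solutions gives \eqref{stab}. The $H^k$ bounds follow from elliptic regularity for the Neumann problem near $r=R$.
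\end{proof}

Let $\Pi=\beta(\nu/\lambda)$, where $\beta\in\CI_c((-\ep_0,\ep_0))$ equals $1$ near $0$ and $\ep_0$ is small. Our candidate for the diffraction coefficient is
\begin{equation}\label{cK}
\cK(r,r',\lambda)=W_+(r)\,\cS(\lambda)\,W_-(r')^{-1}\,T(r')\,\Pi,\qquad r,r'\in J .
\end{equation}
Because of the factor $\Pi$, every $\CI(J^2\times N^2)$ seminorm of its kernel is polynomially bounded in $\lambda$.

\section{Propagation of Logarithmic Polyhomogeneity}

In this section we expand $\cS(\lambda)f$ for smooth $f$. Put
$$\tau=\lambda^{-1},\qquad\sigma=\tau\log\tau .$$

\begin{definition}[Weak expansions]\label{weak}
A family $Y(\lambda)$ has the weak expansion $\sum_{p,j\ge0}\tau^p\sigma^jY_{pj}$ if the $Y_{pj}$ are continuous operators on $\CI(N)$ and for every $M$ there is $k(M)$ with
$$\Big\|Y-\sum_{p+j\le M}\tau^p\sigma^jY_{pj}\Big\|_{H^{k(M)}\to L^2}=O(\lambda^{-M}).$$
If parameters $r,r'\in J$ are present, the $Y_{pj}$ must be smooth in them and the bound uniform.
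\end{definition}

Weak expansions can be multiplied if the left factor is polynomially bounded on $L^2$. By Taylor's formula, $\ell_\pm$ has the weak expansion $\sum s^{-k}\ell_k^\pm$. By Duhamel's formula, $W_\pm$ has a weak expansion $\sum\tau^kw_k^\pm(r)$ whose coefficients are differential operators. The same then holds for $W_\pm^{-1}$ and $T$, and all three series begin with the identity. The weak expansion of $\Pi$ is $\operatorname{Id}$.

By \eqref{factor} the $w_k^\pm$ solve the transport equations
\begin{equation}\label{transport}
\pm2i\,\partial_rw^\pm_{k+1}=Pw_k^\pm,\qquad w_0^\pm=\operatorname{Id},\qquad w^\pm_{k+1}(R)=0 ,
\end{equation}
which define them on all of $(0,R_1]$. Induction on $k$ gives
\begin{equation}\label{wk}
w_k^\pm(r)=\sum_{j=0}^kr^{j-k}(\log r)^jc^\pm_{kj}(r),
\end{equation}
with differential operators $c^\pm_{kj}$ smooth up to $r=0$. Indeed, applying $P$ and integrating loses one power of $r$, and raises the power of $\log r$ only through the terms $r^{-1}(\log r)^j$.

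Let $\widehat W_\pm$ be the formal series obtained from $\sum\tau^kw_k^\pm$ by replacing each $c_{kj}^\pm$ with its Taylor series at $r=0$.

\begin{lemma}[Factoring the Logarithms]\label{logs}
There are power series $B_\pm(\tau)$ of differential operators on $N$, with $B_\pm(0)=\mp\frac i2A_1$, such that the substitution $r=\tau s$ gives
$$\widehat W_\pm=\Big(\sum_{p\ge0}\tau^pz_p^\pm(s)\Big)e^{\sigma B_\pm(\tau)}.$$
Here $z_p^\pm$ is a formal series in the terms $s^{p-k}(\log s)^l$ with $k\ge0$, $0\le l\le p$, and $z_0^\pm=\operatorname{Id}+O(1/s)$.
\end{lemma}

\begin{proof}
The first nonzero coefficient of any formal solution of the recursion in \eqref{transport} is independent of $r$. By induction, every formal solution is $\widehat W_\pm$ times an $r$-independent series on the right. Treat $L=\log r$ as an indeterminate. Then $\partial_L$ commutes with $d/dr$, so $\partial_L\widehat W_\pm$ is a solution, and it is $O(\tau)$. Hence $\partial_L\widehat W_\pm=\widehat W_\pm\,\tau B_\pm(\tau)$ for some $B_\pm$. Shifting $L$ from $\log s$ to $\log s+\log\tau$ therefore multiplies $\widehat W_\pm$ on the right by $e^{\sigma B_\pm}$. The form of $z_p^\pm$ follows from \eqref{wk}. Finally, $B_\pm(0)$ is the coefficient of $\log r$ in $w_1^\pm=\mp\frac i2\int_R^rt^{-2}A(t)\,dt$.
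\end{proof}

In the variable $s$, the Helmholtz equation for a series $\sum\tau^pu_p(s)$ reads
\begin{equation}\label{hier}
L_0u_p+\sum_{j=1}^ps^{j-2}A_ju_{p-j}=0,\qquad L_0=D_s^2+s^{-2}A_0-1 .
\end{equation}
By Lemma \ref{logs}, the series $e^{\pm is}z_p^\pm$ solve \eqref{hier} formally at $s=\infty$. Call a smooth function $u$ on $(0,\infty)\times N$ \emph{regular} if $\ang\nu^ku$ has finite energy on $\{s\le1\}$ for every $k$. Expansions as $s\to\infty$ are understood in $\CI(N)$, together with all $s$-derivatives.

\begin{lemma}[The Model Problem]\label{model}
Let $e$ be smooth for $s>0$ and rapidly decreasing with all derivatives as $s\to\infty$, and suppose $s^{1/2}\ang\nu^ke\in L^2$ for all $k$. There are a unique regular $u$ and a unique $g\in\CI(N)$ with $L_0u=e$ and $u\sim e^{is}z_0^+g$.
\end{lemma}

\begin{proof}
Consider a mode on which $\nu=\mu$. The homogeneous solutions of finite energy near $0$ are the multiples of
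\begin{equation}\label{bessel}
j_\mu(s)=\sqrt{2\pi s}\,e^{-i\pi(2\mu+1)/4}J_\mu(s)=e^{-is}-ie^{-i\pi\mu}e^{is}+O(1/s).
\end{equation}
Solve $L_0u_\mu=e_\mu$ with finite energy on a short interval by the Lax--Milgram lemma, continue the solution to all $s$, and subtract a multiple of $j_\mu$. This gives a unique solution with $u_\mu=g_\mu e^{is}+o(1)$. Green's formula shows that $g_\mu=\frac i2\int_0^\infty j_\mu e_\mu\,ds$. As $|J_\mu|\le1$, the $g_\mu$ are the Fourier coefficients of a function $g\in\CI(N)$.

By Borel's lemma choose $v\sim e^{is}z_0^+g$ vanishing for $s\le1$. Then $\tilde e=e-L_0v$ satisfies the same hypotheses as $e$, and each $\tilde u_\mu=u_\mu-v_\mu$ is rapidly decreasing. By \eqref{rel2}, $\|\tilde u_\mu\|_1=O(\mu^{-\infty})$. On $s\le1+\mu^2$, powers of $s$ cost only powers of $\mu$. On $s\ge1+\mu^2$ the potential has $L^1$ norm at most $1$, so Gronwall's inequality gives
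$$|\tilde u_\mu|+|\partial_s\tilde u_\mu|\le C\int_s^\infty|\tilde e_\mu| .$$
Higher $s$-derivatives are controlled by the equation. So $u-v$ is regular and rapidly decreasing with all derivatives.
\end{proof}

\begin{proposition}[Expansion of the Scattering Matrix]\label{low}
There is a power series $\widetilde S(\tau)=S_0+\tau S_1+\cdots$ of operators on $\CI(N)$ such that $\cS$ has the weak expansion
\begin{equation}\label{RG}
\cS(\lambda)\sim e^{-\sigma B_+(\tau)}\,\widetilde S(\tau)\,e^{\sigma B_-(\tau)} .
\end{equation}
\end{proposition}

\begin{proof}
For $f\in\CI(N)$ we construct regular solutions $u_p=\mathcal U_pf$ of \eqref{hier}, and functions $S_pf\in\CI(N)$, with
\begin{equation}\label{match}
u_p\sim e^{-is}z_p^-f+e^{is}\sum_{l=0}^pz^+_{p-l}S_lf .
\end{equation}
Suppose this is done below the index $p$. Let $v$ vanish for $s\le1$ and have the expansion \eqref{match} without the term $l=p$. Then
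$$e=-L_0v-\sum_{j=1}^ps^{j-2}A_ju_{p-j}$$
is rapidly decreasing at infinity, since the series solve \eqref{hier} formally. Near $0$ it satisfies the hypothesis of Lemma \ref{model} by Hardy's inequality. That lemma supplies $u_p-v$ and $S_pf$, and uniqueness shows that $u_p$ and $S_pf$ are linear in $f$. For $p=0$, \eqref{bessel} shows that the operator obtained is indeed $-ie^{-i\pi\nu}$.

Now fix $f$ and form the series
\begin{gather*}
g=e^{-\sigma B_+}\widetilde Se^{\sigma B_-}f,\qquad u_{\rm in}=\sum_p\tau^p\,\mathcal U_p\,e^{\sigma B_-}f,\\
u_{\rm out}=\sum_k\tau^k\big(e^{-is}w_k^-(r)f+e^{is}w_k^+(r)g\big).
\end{gather*}
By Lemma \ref{logs} and \eqref{match}, the expansion of $u_{\rm in}$ at $s=\infty$ agrees with that of $u_{\rm out}$ at $r=0$. Truncate $g$ and $u_{\rm in}$ to total degree less than $M$ in $(\tau,\sigma)$, and $u_{\rm out}$ to $k<M$. Glue the two functions by a cutoff in $1\le s\lambda^{-1/2}\le2$, and call the result $u$.

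For $s\le2\lambda^{1/2}$ we use $u_p=O(\ang s^{p+0})$ and Taylor's formula for $A(\tau s)$. Each Taylor remainder contains a factor $s$, so Hardy's inequality applies near $s=0$. For $s\ge\lambda^{1/2}$ we use $\tau^kw_k^\pm=O(s^{-k})$, which follows from \eqref{wk}. In the gluing region, each of $1/s$, $r$, $\sigma$ and $\tau\log s$ is $O(\lambda^{-1/2})$, so the two truncations differ by $O(\lambda^{1-M/2})$, with their derivatives in $s$ and $\theta$. Altogether
$$\|r^{1/2}(P-\lambda^2)u\|=O(\lambda^{C-M/2}),$$
with $C$ independent of $M$. Also \eqref{cauchy} holds with $b=O(\lambda^{C-M})$. So \eqref{stab} proves \eqref{RG} for each fixed $f$, in $L^2(N)$.

The Banach--Steinhaus and closed graph theorems now show that the coefficients are continuous on $\CI(N)$, and that each remainder is controlled by one Sobolev norm of $f$.
\end{proof}

Consequently $\cK$ has the weak expansion
\begin{equation}\label{Kweak}
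\cK\sim W_+(r)\,e^{-\sigma B_+}\widetilde S\,e^{\sigma B_-}\,W_-(r')^{-1}T(r'),
\end{equation}
where $W_\pm$ and $T$ stand for their power series in $\tau$.

\section{The Scattering Matrix at High Tangential Frequency}

We now consider tangential frequencies of size $1/\hbar$, and put
$$\ep=\frac1{\hbar\lambda},\qquad x=\frac r\ep,\qquad y=\frac1x,\qquad\text{so that}\quad ry=\ep,\quad \frac1s=\hbar y .$$
The corresponding rays pass the cone point at a distance comparable to $\ep$. Along the hyperbola $ry=\ep$, the derivative $r\,d/dr$ is the saddle field $Z=r\partial_r-y\partial_y$.

Let $\mathfrak g$ be the Fr\'echet space of classical $\hbar$-pseudodifferential operators on $N$ with real principal symbol and microsupport in a fixed large ball bundle. By a \emph{smooth FIO family} we mean a family of $\hbar$-Fourier integral operators of order zero, associated with canonical transformations, whose phases and classical amplitudes depend smoothly on the parameters. These families are closed under composition. They include the bounded-time propagators of smooth families in $\mathfrak g$. By Egorov's theorem, conjugation by such propagators preserves smooth families in $\mathfrak g$.

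\begin{lemma}[Passage Near the Saddle]\label{saddle}
Let $m\in\CI([0,R]\times[0,y_0];\mathfrak g)$. Let $E(\ep)$ be the propagator of
\begin{equation}\label{Zeq}
Zv=\frac i\hbar\,y\,m(r,y)\,v
\end{equation}
along $ry=\ep$, from $y=y_0$ to $r=R$. Then $E(\ep)=\widetilde E(\ep,\ep\log\ep)$, where $\widetilde E(\ep,\ep')$ is a smooth FIO family near $(0,0)$. The operator $\widetilde E(0,0)$ is the propagator of $\partial_yv=-\frac i\hbar m(0,y)v$ from $y_0$ to $0$.
\end{lemma}

\begin{proof}
Let $\partial_y\cT_0=-\frac i\hbar m(0,y)\cT_0$ with $\cT_0(0)=\operatorname{Id}$. The substitution $v=\cT_0w$ replaces the generator $ym$ by
$$G=\cT_0^{-1}\,y\big(m(r,y)-m(0,y)\big)\cT_0\in\ep\,\CI .$$
Here $\ep=ry$, and $\CI$ means smooth in $(r,y)$ with values in $\mathfrak g$. A further substitution by $e^{i\Theta/\hbar}$, with $\Theta\in\ep\,\CI$, gives the generator
$$G^\Theta=e^{-i\Theta/\hbar}Ge^{i\Theta/\hbar}-\int_0^1e^{-it\Theta/\hbar}(Z\Theta)e^{it\Theta/\hbar}\,dt .$$
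Since $Z\ep=0$, adding $\ep^k\Theta_k$ to $\Theta$, with $k\ge1$, changes $G^\Theta$ by $-\ep^kZ\Theta_k$ modulo $\ep^{k+1}\CI$. Every $H\in\CI$ equals $H(0,0)+Z\Theta_H$ modulo $\ep\,\CI$, where
$$\Theta_H=\int_0^r\big(H(t,0)-H(0,0)\big)\frac{dt}t-\int_0^y\big(H(0,t)-H(0,0)\big)\frac{dt}t .$$
Induction on $k$ and Borel's lemma therefore give $\Theta$, and a smooth family $Q(\ep)\in\mathfrak g$, such that
$$G^\Theta=\ep\,Q(\ep)+G_\infty(r,y),\qquad G_\infty\in\bigcap_k\ep^k\CI .$$

Parametrize the hyperbola by $r=R(\ep/Ry_0)^{1-t}$, $y=y_0(\ep/Ry_0)^t$, $0\le t\le1$. In the time $t$ the generator is
$$\big(\ep\log(Ry_0)-\ep\log\ep\big)Q(\ep)+\log(Ry_0/\ep)\,G_\infty(r,y).$$
The second term is smooth in $(t,\ep)$ and flat at $\ep=0$. So the time-one propagator $E_1$ is a smooth FIO family in $(\ep,\ep\log\ep)$, equal to the identity at $(0,0)$. With $\cT=\cT_0e^{i\Theta/\hbar}$ we have
$$E=\cT(R,\ep/R)\,E_1\,\cT(\ep/y_0,y_0)^{-1}.$$
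Both claims follow, since $\Theta$ vanishes on the axes.
\end{proof}

Consider a geodesic of energy $\lambda^2$ that leaves $(r',\theta')$ inwards with tangential momentum $\eta'$, where $0<|\eta'|\ll\lambda$. We shall see that it turns once, and reaches the radius $r$ outwards after a length $L$, with tangential variables $(\theta,\eta)$. Put $(\theta'',\eta'')=\Phi_\pi^{-1}(\theta,\eta)$. This point is close to $(\theta',\eta')$, and in a chart we define
\begin{equation}\label{phase}
\psi(r,r',\theta'',\eta',\lambda)=\lambda(L-r-r')+(\theta'-\theta'')\cdot\eta' .
\end{equation}
This function is homogeneous of degree one in $(\eta',\lambda)$.

\begin{proposition}[WKB Form]\label{high}
Let $\chi\in\CI_c((1/2,2))$ and let $\ep_0$ be small. Uniformly in $r,r'\in J$,
\begin{equation}\label{higherr}
\big\|S_0^{-1}\cK\,\chi(\hbar\nu)-F_\hbar\big\|_{H^{-k}\to L^2}\le C_{k,M}\,\lambda^C\hbar^M\qquad\text{for all }k,M,
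\end{equation}
where $C$ does not depend on $k$ or $M$. The operator $F_\hbar$ is a finite sum of integrals of the form \eqref{osc}, with the phase \eqref{phase} and with amplitudes
$$a_1(r,r',\theta,\hbar\eta,\hbar,\ep,\ep\log\ep).$$
The function $a_1$ is smooth up to $\hbar=0$, and is supported where $C^{-1}\le|\hbar\eta|\le C$ and $\ep\le2\ep_0$. On this set $\hbar\psi=\psi_1(r,r',\theta,\hbar\eta,\ep,\ep\log\ep)$, where $\psi_1$ is smooth and vanishes when its last two arguments do.
\end{proposition}

\begin{proof}
The operator $\Pi\chi(\hbar\nu)=\beta(\ep\hbar\nu)\chi(\hbar\nu)$ is smooth in $\ep$ and vanishes for $\ep\ge2\ep_0$. Along a geodesic, $\big|\frac d{dt}\log|\eta|_{h(r)}\big|\le C|\dot r|$. So all the rays below have rescaled tangential momentum in a fixed interval $[C_0^{-1},C_0]$. Put $x_0=1/y_0=10C_0$, so that \eqref{factor} applies near these rays when $x\ge x_0-1$.

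\emph{The outer region $x\ge x_0$.} In the $\hbar$-calculus the full symbol of $\ell_+-1$ has the form $b(r,\theta,y\eta,y\hbar)$. By \eqref{second} it is $y^2$ times a symbol that is smooth in $(r,y)$, up to $y=0$, for bounded $\eta$. Define
$$m=y^{-2}(\ell_+-1)\tilde\chi(\hbar\nu)\in\mathfrak g,$$
where $\tilde\chi\in\CI_c((0,\infty))$ equals $1$ near all the relevant frequencies. Microlocally, $(D_r-\Lambda_+)e^{i\lambda r}v=0$ is then equation \eqref{Zeq}.

In the time $y$, this equation has a generator bounded in $\mathfrak g$ on a bounded interval. Hence its solutions are bounded, and remain microlocalized near the rays modulo $O(\hbar^\infty)$, uniformly in $\ep$. By \eqref{factor}, $(P-\lambda^2)e^{i\lambda r}v=O(\lambda^2\hbar^\infty)$. Outgoing data are thus carried from $x=x_0$ to $r=R$ by the operator $E$ of Lemma \ref{saddle}. By complex conjugation, incoming data are carried from $r=R$ to $x=x_0$ by $\overline E^{\,-1}$.

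For $r\in J$ the variable $y=\ep/r$ is smooth in $(r,\ep)$. So on our frequencies $W_\pm(r)^{\pm1}$ and $T(r)$ are smooth FIO families in $(r,\ep)$, equal to the identity at $\ep=0$.

\emph{The turning region.} We have
$$\lambda^{-2}P=\hbar^2D_x^2+x^{-2}\hbar^2A(\ep x),$$
which is smooth in $\ep$ on compact subsets of $\{x>0\}$. At $\ep=0$ the unit speed rays satisfy $x^2=|\eta|^2+t^2$. They cross $x=x_0$ transversally inwards, stay away from $x=0$, and cross it transversally outwards after a bounded time. This persists for small $\ep$.

Solve the transport equations on the flow-out of the incoming data at $x=x_0$. This standard real principal type construction gives a Lagrangian solution operator for $(\lambda^{-2}P-1)u=O(\hbar^\infty)$ on $\{x\le x_0+2\}$. It is smooth in $\ep$, vanishes near $x=0$, and its incoming branch has the prescribed trace at $x_0$. After removal of the factors $e^{\pm i\lambda r}$, the map from the incoming to the outgoing trace is a smooth FIO family $\mathcal M(\ep)$.

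On each branch the left factor in \eqref{factor} is elliptic, so the branch solves the corresponding first order equation modulo $O(\hbar^\infty)$. On $x_0\le x\le x_0+1$ it therefore agrees, modulo $O(\hbar^\infty)$, with the outer solution that has the same trace. We glue there. Then \eqref{stab} gives
$$\cK\chi(\hbar\nu)=W_+(r)\,E\,\mathcal M\,\overline E^{\,-1}\,W_-(r')^{-1}T(r')\,\Pi\chi(\hbar\nu)+O(\lambda^C\hbar^\infty)$$
on $L^2$. Inserting $\tilde\chi(\hbar\nu)$ on the right, we see that the same bound holds from $H^{-k}$ to $L^2$.

\emph{The phase.} Compose on the left with $S_0^{-1}=ie^{i\pi(\hbar\nu)/\hbar}$. The result is a smooth FIO family in $(r,r',\ep,\ep')$, evaluated at $\ep'=\ep\log\ep$. At $\ep=\ep'=0$, the canonical transformation of $E\mathcal M\overline E^{\,-1}$ is that of the tangent cone from incoming to outgoing infinity. This is $\Phi_\pi$, because $\int_\RR|\eta|(|\eta|^2+t^2)^{-1}dt=\pi$. So the composite transformation is close to the identity. In charts it has a generating function $\theta\cdot\eta+\psi_1$ that is smooth in all the parameters. This gives the form \eqref{osc}, and Borel's lemma lets us take $a_1$ smooth in $\hbar$.

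It remains to identify $\psi_1$. Critical values of phases add under composition. For a WKB solution they grow along a ray by $\int\xi\,dr+\eta\cdot d\theta$, which is $\lambda$ times its length. For $e^{i\pi\nu}$ the critical value is zero, by homogeneity. We have removed the factor $e^{i\lambda(r+r')}$, so the critical value of the phase in \eqref{osc} is $\lambda(L-r-r')$. This is \eqref{phase}. Finally, at $\ep=\ep'=0$ the function $\psi_1$ is locally constant in $(\theta,\eta)$ and homogeneous of degree one in $\eta$, hence zero.
\end{proof}

\section{The Diffraction Coefficient on Conic Manifolds}

We first record how the integrals \eqref{osc} expand. Let $a\in\cA^m$, and let $\psi\in\cA^1$ be real with $\tilde\psi|_{\kappa=0}=0$. Each $\kappa$-derivative of $e^{i\tilde\psi}\tilde a$ costs one power of $\ang\eta$. Also $\rho=\ang\eta\tau$ and $\rho\log\rho=\ang\eta(\sigma+\tau\log\ang\eta)$. So Taylor's formula at $\kappa=0$ gives
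\begin{equation}\label{taylor}
e^{i\psi}a=\sum_{p+j\le M}\tau^p\sigma^jc_{pj}+O\big(\lambda^{-M}\ang\eta^{m+2M+3}\big),
\end{equation}
where $c_{pj}$ is a symbol in $\eta$ of order $m+2(p+j)+0$. Each application of $\partial_{r,r',\theta}$ or $\lambda\partial_\lambda$ to the remainder costs at most one more power of $\ang\eta$. In particular the operators \eqref{osc} have weak expansions.

\begin{proposition}[Joining the Two Regimes]\label{glue}
If $\ep_0$ is small in terms of $\rho_0$, there is an operator $F$ of the form described in Theorem \ref{thm1} such that $\cK-S_0F=O(\lambda^{-\infty})$ in $\CI(J^2\times N^2)$.
\end{proposition}

\begin{proof}
Choose $\chi$ with $\int\chi(t)\,dt/t=1$, fix a small $\hbar_0$, and set
$$F^\sharp=\int_0^{\hbar_0}F_\hbar\,\frac{d\hbar}\hbar .$$
The phase \eqref{phase} does not depend on $\hbar$, so only the amplitudes are integrated. Substitute $\hbar=t/\ang\eta$. Then $t$ stays in a compact subset of $(0,\infty)$, and
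$$\ep=\rho/t,\qquad\ep\log\ep=(\rho\log\rho-\rho\log t)/t .$$
Since $a_1$ is smooth up to $\hbar=0$, the integrated amplitude lies in $\cA^0$. It is supported in $|\eta|\ge1$, $\rho\le C\ep_0$. Taking $\hbar$ to be a multiple of $1/\ang\eta$ in $\psi=\psi_1/\hbar$ shows likewise that $\psi$, cut off outside $\{|\eta|\ge1,\ \rho\le\rho_0\}$, lies in $\cA^1$ and vanishes at $\kappa=0$. So $F^\sharp$ is a sum of terms \eqref{osc}.

The difference $Y=S_0^{-1}\cK-F^\sharp$ has three properties.
\begin{enumerate}
\item[(i)] For all $k$, $\|Y\|_{H^{-k}\to L^2}\le C_k\lambda^C$ with $C$ independent of $k$. This follows from \eqref{higherr}, since $1-\int_0^{\hbar_0}\chi(\hbar\nu)\,d\hbar/\hbar$ is a compactly supported function of $\nu$.
\item[(ii)] $Y$ has a weak expansion $\sum\tau^p\sigma^jY_{pj}$, by \eqref{Kweak} and \eqref{taylor}.
\item[(iii)] Each $\CI(J^2\times N^2)$ seminorm of $Y$ is polynomially bounded in $\lambda$.
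\end{enumerate}

We claim that every $Y_{pj}$ has a smooth kernel. Let $\mathbf 1_\mu$ be the spectral projector onto $\mu\le\ang\nu<2\mu$. By (i) and (ii),
$$\Big\|\sum_{p+j\le M}\tau^p\sigma^jY_{pj}\mathbf 1_\mu\Big\|\le C_{k,M}\big(\lambda^C\mu^{-k}+\lambda^{-M}\mu^{k(M)}\big).$$
Use this for $\lambda=\lambda_1t$ with $1\le t\le2$. The functions $t^{-l}(\log t)^j$ are linearly independent on $[1,2]$, so
$$\|Y_{pj}\mathbf 1_\mu\|\le C_{k,M}\,\lambda_1^{p+j+1}\big(\lambda_1^C\mu^{-k}+\lambda_1^{-M}\mu^{k(M)}\big).$$
Take $M=p+j+2$, then $\lambda_1=\mu^\gamma$ with $\gamma$ large, and then $k$ large. This gives $\|Y_{pj}\mathbf 1_\mu\|=O(\mu^{-\infty})$.

So the matrix entries of $Y_{pj}$ in an eigenbasis of $\nu$ decay rapidly in the input frequency, uniformly in the output frequency. Also, $Y_{pj}$ and its $(r,r')$-derivatives are continuous on $\CI(N)$. Their entries therefore decay to any given order in the output frequency, at a polynomial cost in the input frequency. Interpolating between these bounds, with the Landau--Kolmogorov inequality in $(r,r')$, proves the claim.

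By Borel's lemma there is a kernel $F^\flat$, smooth in $(r,r',\theta,\theta',\tau,\sigma)$, with Taylor series $\sum\tau^p\sigma^jY_{pj}$. For every $M$, the operator $Y-F^\flat$ is $O(\lambda^{-M})$ from $H^{k(M)}$ to $L^2$, and $O(\lambda^C)$ from $H^{-k(M)}$ to $L^2$. By interpolation it is $O(\lambda^{-\infty})$ on $L^2$. Interpolating again with (iii), it is $O(\lambda^{-\infty})$ in $\CI$. Put $F=F^\sharp+F^\flat$. By \eqref{Kweak} its weak expansion begins with the identity.
\end{proof}

We set $K=S_0F$. That this $K$ satisfies \eqref{main} is proved in the next section.

\begin{proof}[Proof of Theorem \ref{thm2}]
The operator $K$ has the weak expansion \eqref{Kweak}, which is of the form \eqref{expansion}. The terms containing $\sigma$ alone sum to $e^{i\sigma A_1/2}S_0e^{i\sigma A_1/2}$. Since $\sigma=-\lambda^{-1}\log\lambda$, this gives \eqref{toplog}.

Let $\phi_1,\phi_2$ be cutoffs such that $\operatorname{supp}\phi_1\times\operatorname{supp}\phi_2$ misses $\Gamma$. Choose $\phi_3=1$ near $\operatorname{supp}\phi_2$ such that $\phi_1S_0\phi_3$ has a smooth kernel, and write
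$$\phi_1K\phi_2=(\phi_1S_0\phi_3)F\phi_2+\phi_1S_0(1-\phi_3)F\phi_2 .$$
The contribution of $F^\flat$ has the required form. On the support of $a$, both $\partial_\eta\psi$ and $\ang\eta^{-1}\partial_\theta\psi$ are $O(\rho_0|\log\rho_0|)$. For small $\rho_0$ we can therefore integrate by parts in the intermediate variable $\theta$ in the first term, and in $\eta$ in the kernel of $(1-\phi_3)F^\sharp\phi_2$. In both cases the amplitude is replaced by one in $\cA^{-l}$, with $l$ as large as we like. Then \eqref{taylor} can be integrated term by term, with any number of derivatives. Since $S_0$ is continuous on $\CI(N)$, the symbol expansion follows.
\end{proof}

In \eqref{Kweak} all factors except $\widetilde S$ are invertible series of differential operators. Differentiating in $\sigma$, we obtain the following criterion:
\begin{equation}\label{criterion}
K_{kj}=0\text{ off }\Gamma\text{ for all }j\ge1\quad\Longleftrightarrow\quad B_+\widetilde S-\widetilde SB_-=0\text{ off }\Gamma .
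\end{equation}
On a product cone the $w_k^\pm$ are polynomials in $1/r$, so $B_\pm=0$ and the criterion holds.

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) By \eqref{toplog} and Egorov's theorem, $S_0^{-1}K_{11}$ is a second order pseudodifferential operator with principal symbol $-\frac i2(q+q\circ\Phi_\pi)$. Choose the partition of unity so that only one term \eqref{osc} contributes near a given point. As $F\to\operatorname{Id}$, \eqref{taylor} shows that the same symbol is the principal part of $-i\ang\eta\,\partial_{\kappa_2}\tilde\psi|_{\kappa=0}$. The formula now follows from Taylor's formula for $\tilde\psi$ and homogeneity.

(2) By the proof of (1), $K_{11}\ne0$. Under the hypothesis, $\Gamma$ is a smooth hypersurface, and $\operatorname{WF}(K_{11})$ lies in one half of its conormal bundle. Suppose that $K_{11}$ were supported in $\Gamma$. Its local Fourier transform in a normal variable would then be a polynomial that decays rapidly on a half-line, and so would vanish. This is a contradiction.

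(3) All the formal series commute with rotations, and hence with each other. Summing the Fourier series gives, off $\Gamma$,
$$S_0(\theta,\theta')=\frac1\alpha\,\frac{\sin(2\pi^2/\alpha)}{\cos(2\pi^2/\alpha)-\cos(2\pi(\theta-\theta')/\alpha)} .$$
This function is meromorphic and has poles, so no nonzero polynomial in $D_\theta$ annihilates it on an interval. A computation gives $A_1=-\varphi''(0)(D_\theta^2-\frac14)$. Since $K_{kk}=(-iA_1)^kS_0/k!$, the last assertion follows. Looking at the lowest power of $\tau$, we also see that \eqref{criterion} is equivalent to $B_+=B_-$.

Formally $W_\pm=\exp\big(i\int_R^r(\Lambda_\pm\mp\lambda)\big)$, so $\tau B_\pm=i\operatorname{Res}_{r=0}\Lambda_\pm$. By \eqref{riccati}, $\ell_k^-=(-1)^{k+1}\ell_k^+$. Hence $B_+=B_-$ if and only if
$$\operatorname{Res}_{r=0}\,r^{-2k}\ell^+_{2k}(r)=0\qquad\text{for all }k\ge1 .$$
If the Taylor series of $\varphi$ is odd, then those of $A$ and of all the $\ell_k^+$ are even, and the residues vanish. Otherwise let $cr^{2k}$ be the first nonzero even term of $\varphi$. The coefficient of $D_\theta^{2k}$ in $r^{-2k}\ell_{2k}^+$ is $(-1)^k\binom{1/2}k\varphi^{-2k}$, and $\operatorname{Res}\varphi^{-2k}=-2kc\ne0$.
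\end{proof}

\section{From the Scattering Matrix to the Wave Kernel}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{glue} it suffices to prove \eqref{main} with $\cK$ in place of $K$, and with the integral taken over $\lambda\ge\lambda_0$ for some large $\lambda_0$. Let $\mathcal E$ be the forward solution operator of $\partial_t^2+P$. We write $\hat G(\lambda)=\int e^{it\lambda}G\,dt$. For $\lambda>0$, the incoming and outgoing radial covectors are $-\lambda\,d(t+r)$ and $\lambda\,d(r-t)$.

Fix $r_*\in I$ and a small $\delta>0$. Let $G$ be any distribution supported in $\{|t|<\delta,\ |r-r_*|<\delta\}$ whose wavefront set lies in a small conic neighborhood of the incoming radial covectors. Then replacing $\hat G$ by $\mathbf 1_{\lambda\ge\lambda_0}\Pi\hat G$ changes $G$ only by a smooth function.

\emph{The parametrix.} For $\lambda\ge\lambda_0$ and $r\in J$, put $\cW_\pm=e^{\pm i\lambda r}W_\pm$ and
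$$b=\frac i{2\lambda}T\,\Pi\,\hat G,\qquad f=\int_J\cW_-(r')^{-1}b(r')\,dr',$$
and define
\begin{gather*}
u^-=\int_r^{R_1}\cW_-(r)\cW_-(r')^{-1}b(r')\,dr',\qquad u^+=\int_R^r\cW_+(r)\cW_+(r')^{-1}b(r')\,dr',\\
u^D=\cW_+(r)\,\cS f=\frac i{2\lambda}\int_Je^{i\lambda(r+r')}\cK(r,r',\lambda)\,\hat G(\lambda,r')\,dr' .
\end{gather*}
These functions satisfy
\begin{equation}\label{first}
(D_r-\Lambda_\pm)u^\pm=\mp ib,\qquad(D_r-\Lambda_+)u^D=0 .
\end{equation}
Modulo $O(\lambda^{-\infty})$ their tangential frequencies are at most $C\rho_0\lambda$. For $u^\pm$ this is Egorov's theorem. For $u^D$ it follows from Proposition \ref{glue}, by integration by parts in $\theta$ in \eqref{osc}. So \eqref{factor} applies, and $u=u^-+u^++u^D$ satisfies
$$(P-\lambda^2)u=-i(\Lambda_+-\Lambda_-)b+O(\lambda^{-\infty})=\Pi\hat G+O(\lambda^{-\infty}).$$

At $r=R$, the function $u$ has the Cauchy data \eqref{cauchy} with $g=\cS f$. Extend it to $r\le R$ by the exact solution of Proposition \ref{smat}, and put
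$$\tilde u=\frac1{2\pi}\int_{\lambda_0}^\infty e^{-it\lambda}u\,d\lambda,\qquad w=\tilde u-\mathcal EG .$$
On $\{r<R_1\}$, the function $(\partial_t^2+P)w$ is smooth in $t$ with values in $L^2$. It therefore has no wavefront set on the characteristic set. On $\{r<R\}$ it vanishes, and there $\tilde u$ is a tempered distribution in $t$ with values in the finite energy space. So both H\"ormander's propagation theorem and Theorem \ref{MWthm} apply to $w$.

\emph{Comparison with the true solution.} Let $\mathcal O$ be a small conic neighborhood of the outgoing radial covectors over $\{t=r+r_*,\ r\in I\}$. Follow a null bicharacteristic backwards from $\mathcal O$. If it is not radial, then by Section 4 it turns near the cone point, at a time close to $r_*$, and continues as a nearly radial incoming ray. If it is radial, it reaches $N$ at a time close to $r_*$, and we continue along all the radial rays that arrive at that time.

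In either case the rays reach $r=R_1-\delta$ at a time close to $r_*-R_1$, which is less than $-\delta$. There $\mathcal EG=0$ and $u^-=0$. The functions $u^+$ and $u^D$ are annihilated there by $D_r-\Lambda_+$, which is elliptic on incoming covectors. Moreover $\tilde u$ has no wavefront set with $\lambda<0$. So $w$ is microlocally smooth on all these incoming rays. The two propagation theorems now give $\operatorname{WF}(w)\cap\mathcal O=\emptyset$.

Only $u^D$ contributes to $\tilde u$ in $\mathcal O$. Indeed, $b$ has no wavefront set near the outgoing radial covectors. By \eqref{first}, $u^-$ is then negligible in $\mathcal O$ by ellipticity, and $u^+$ is negligible by propagation from $r=R$, near which it vanishes. Hence, microlocally in $\mathcal O$,
$$\mathcal EG\equiv\frac1{2\pi}\int_{\lambda_0}^\infty\!\!\int_Je^{i\lambda(r+r'-t)}\frac i{2\lambda}\,\cK(r,r',\lambda)\,\hat G(\lambda,r')\,dr'\,d\lambda .$$
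This holds for distributions $G$ of arbitrary order. By the closed graph theorem, the two Schwartz kernels agree microlocally near $\mathscr D$.

Finally, for $t>0$ the kernel of $2\partial_t\mathcal E$ is that of $U(t)+U(-t)$, and $U(-t)$ has no wavefront set with $\lambda>0$. Applying $2\partial_t$ cancels the factor $i/2\lambda$ and gives \eqref{main}.
\end{proof}

\end{document}
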